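\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[lemma]{Definition}
\newtheorem{rema}[lemma]{Remark}
\newtheorem{Ques}{Problem}

\newcommand{\kk}{{\bf k}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\gd}{\operatorname{gldim}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{subsection}

\begin{document}

\title{Universality of graded algebras with two relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every finitely presented connected graded algebra embeds, after rescaling of the grading, in a graded algebra with two generators and two relations so that the embedding induces isomorphisms on $\Tor_i(\kk,\kk)$ for all $i\ge 3$. Hence graded algebras with two relations realize every global dimension $d\ge2$ and, up to rescaling and a polynomial summand, the Poincar\'e series of all finitely presented graded algebras. Moreover, no algorithm decides whether such an algebra has global dimension two. Over an infinite field we show that two relations of the same degree suffice to realize the Hilbert series of every finitely presented graded algebra, up to rescaling and a fractional linear transformation. Over the same fields we construct, for every $s\ge2$, a family of $s$-homogeneous algebras with ten generators and seven relations whose global dimensions are finite and unbounded. This answers a question of Marcos and Volkov.
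\end{abstract}

\section{Introduction}

In this paper an algebra is a quotient $\kk\langle Y\rangle/I$, where $\kk$ is a field, $Y$ is a finite set of letters of positive degrees, and $I$ is a proper homogeneous ideal. It is called {\it $s$-homogeneous} if the letters have degree one and $I$ is generated in degree $s$. We study how far the number of relations restricts the homology of an algebra.

For one relation the restrictions are very strong. Backelin \cite{Bac} proved that the Poincar\'e series is rational. Dicks \cite{Dic} computed the Hilbert and Poincar\'e series and showed that the global dimension is either at most two or infinite. The two cases are distinguished by whether the relation overlaps itself. General finitely presented algebras behave quite differently. Their Hilbert and Poincar\'e series can be irrational \cite{Sh,An2}, and global dimension two cannot be recognized by an algorithm \cite{An3}. Anick and Gulliksen \cite{AG} showed that the series of many special classes of algebras are rationally related to those of arbitrary finitely presented ones.

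Marcos and Volkov \cite{MV} took up the next case, that of two relations. They listed the possible Veronese rings and bimodules of the duals of $s$-homogeneous algebras with two relations. In particular, if such an algebra is $s$-Koszul in the sense of \cite{Ber}, then its global dimension is $2$, $3$ or $\infty$ and its Hilbert series has one of four forms. They asked for all Hilbert and Poincar\'e series of $s$-homogeneous algebras with two relations \cite[Problem 6]{MV}. They also asked whether the global dimension of an $s$-homogeneous algebra, when finite, is bounded in terms of the number of relations \cite[Problem 7]{MV}. The second question is a noncommutative counterpart of Stillman's question, which has a positive answer \cite{AH}.

Some particular examples were known. In characteristic zero, the enveloping algebras of the positive parts of the Witt algebra (see \cite{Ufn}) and of $\widehat{\mathfrak{sl}}_2$ have two relations and irrational Hilbert series. The enveloping algebra of the positive part of $G_2$ has two relations and global dimension six. Quadratic algebras with four generators and three relations have infinitely many Hilbert series \cite{FL}.

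Our main result, Theorem \ref{main}, says that two relations impose no restriction on the higher homology. Every finitely presented algebra embeds in an algebra with two generators and two relations that has the same spaces $\Tor_i(\kk,\kk)$ for $i\ge3$. By the theorem of Dicks, one relation would not suffice.

The two relations in this theorem have different degrees, and the questions of \cite{MV} require two further constructions, both over an infinite field. Theorem \ref{equal} shows that the description of Hilbert series requested in Problem 6 contains the same problem for all finitely presented algebras. Theorem \ref{unb} shows that the bound requested in Problem 7 does not exist, even if $s$ and the number of generators are fixed too. The results are collected in Subsection \ref{summary}, and the questions that remain open for two relations of the same degree are stated after them.

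\section{Preliminary results}

Here we fix notation, recall the facts on Gr\"obner bases that we need, and prove a criterion for an embedding to preserve higher homology. We finish with an outline of the main construction.

\subsection{Tight embeddings}

The field $\kk$ is arbitrary unless otherwise stated. All relations and generators of ideals are homogeneous. We write $\Tor_i^B=\Tor_i^B(\kk,\kk)$, and $\HH_U(t)$ denotes the Hilbert series of a graded space $U$. Recall that $\gd B=\sup\{i\mid\Tor_i^B\ne0\}$.

A presentation $B=\kk\langle Y\rangle/(\rho_1,\dots,\rho_m)$ is {\it minimal} if its ideal lies in $(Y)^2$ and cannot be generated by fewer than $m$ elements. In this case the generators and the relations give bases of $\Tor_1^B$ and $\Tor_2^B$. The Euler characteristic of the minimal resolution of $\kk$ gives
\begin{equation}\label{euler}
\HH_B(t)^{-1}=1-\sum_{y\in Y}t^{\deg y}+\sum_{i=1}^mt^{\deg\rho_i}+\chi_B(t),
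\end{equation}
where $\chi_B(t)=\sum_{i\ge3}(-1)^i\HH_{\Tor_i^B}(t)$. If $A$ has a presentation, not necessarily minimal, with $n$ generators and $r$ relations, then
\begin{equation}\label{defi}
\dim\Tor_2^A-\dim\Tor_1^A\le r-n.
\end{equation}

\begin{Def}
An injective homomorphism $B\to A$ is a {\it tight embedding of scale $N$} if it multiplies degrees by $N$ and induces isomorphisms $\Tor_i^B\to\Tor_i^A$ for all $i\ge3$.
\end{Def}

A composition of tight embeddings is tight. For a tight embedding of scale $N$ we have $\chi_A(t)=\chi_B(t^N)$.

\subsection{Gr\"obner bases and chains}

The length of a word $w$ is denoted by $|w|$. To order words, we assign a nonnegative {\it weight} to each letter and order the letters. Words are compared first by degree, then by total weight, and then lexicographically. Weights that we do not specify are zero.

A family of words is {\it reduced} if all its members have length at least two and none of them is a subword of another. An {\it overlap} with {\it left member} $v$ and {\it right member} $w$ is a triple of nonempty words $a,b,c$ with $v=ab$ and $w=bc$. The case $v=w$ is allowed. If $v$ and $w$ are the leading words of monic polynomials $f$ and $g$, then $fc-ag$ is the {\it S-polynomial} of the overlap. A family of polynomials with a reduced family of leading words is a Gr\"obner basis if all its S-polynomials reduce to zero \cite{Bg}.

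Let $L$ be a reduced set of words in a free algebra $T$. The bar complex of the monomial algebra $T/(L)$ is graded by words. Its $i$-th homology has a basis indexed by Anick's chains \cite{An4}, each lying in the component of the corresponding word. We number chains by homological degree. Thus the $0$-chain is the empty word, the $1$-chains are the letters, and the $2$-chains are the words of $L$. For $i\ge2$, an $i$-chain is a word covered by $i-1$ occurrences of words of $L$, chosen as follows. The first is a prefix. Each subsequent one is the leftmost occurrence that overlaps its predecessor on the right and is disjoint from the earlier ones. The last is a suffix.

\begin{lemma}\label{compare}
Let $G_0$ and $G_0\sqcup G$ be Gr\"obner bases in $T$ with reduced families of leading words $L_0$ and $L_0\sqcup L$. Suppose that no overlap has one member in $L_0$ and the other in $L$. Then, for $A_0=T/(G_0)$ and $A=T/(G_0,G)$, there is an exact sequence
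$$
\cdots\to H_{i+1}\to\Tor_i^{A_0}\to\Tor_i^A\to H_i\to\cdots,
$$
where $H_*$ is the limit of a spectral sequence whose first page is zero in homological degrees $i<2$ and has the $i$-chains of $L$ as a basis for $i\ge2$.
\end{lemma}
\begin{proof}
Let $H_*$ be the homology of the cone of the map of normalized bar complexes induced by $A_0\to A$. Each bar complex has a basis of tensors $[w_1|\cdots|w_i]$ of nonempty normal words. Filter it by the product $w=w_1\cdots w_i$. This filtration is finite in each degree and is respected by the map. The associated graded map is the map of bar complexes induced by $T/(L_0)\to T/(L_0,L)$.

If $w$ has no subword in $L$, then this map is an isomorphism on the component of $w$. Suppose that $w$ has a subword in $L$. By the assumptions, an occurrence of a word of $L$ cannot meet an occurrence of a word of $L_0$. Hence $w$ is not a chain of $L_0$, and it is an $i$-chain of $L_0\cup L$ if and only if it is an $i$-chain of $L$. This gives the first page.
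\end{proof}

\subsection{A criterion for tightness}

In this subsection $B=\kk\langle Y\rangle/(\rho_1,\dots,\rho_m)$ is a minimal presentation and $X$ is a finite alphabet disjoint from $Y$. Here and in the applications, the letters of $X$ are greater than the letters of $Y$.

\begin{lemma}\label{crit}
Let $G\subset\kk\langle X\cup Y\rangle$ be a finite set whose leading words form a reduced family of words in the alphabet $X$. Let $\omega$ be the number of overlaps between these words. Suppose that
\begin{enumerate}
\item no leading word occurs both as a left member and as a right member of an overlap;
\item every S-polynomial of $G$ reduces by $G$ to an element of the ideal $(\rho_1,\dots,\rho_m)$ of $\kk\langle Y\rangle$;
\item the ideal $I=(G,\rho_1,\dots,\rho_m)$ is generated by $|G|+m-\omega$ elements.
\end{enumerate}
Then $B\to A=\kk\langle X\cup Y\rangle/I$ is a tight embedding, and $I$ cannot be generated by fewer elements.
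\end{lemma}
\begin{proof}
Let $G_0$ be the reduced Gr\"obner basis of the ideal of $B$. Its leading words have no letters in common with those of $G$. By condition 2, $G_0\cup G$ is a Gr\"obner basis. The normal words of $B$ remain normal, so $B\to A$ is injective.

Apply Lemma \ref{compare}. Here $A_0$ is the free product $B*\kk\langle X\rangle$, so $\Tor_i^{A_0}=\Tor_i^B$ for $i\ge2$ and $\dim\Tor_1^{A_0}=|X|+|Y|$. By condition 1, the leading words of $G$ have no $i$-chains with $i\ge4$. They have at most $\omega$ chains with $i=3$. Hence $H_i=0$ for $i\ne2,3$, and $\dim H_3-\dim H_2\le\omega-|G|$. It follows that $\Tor_i^B\to\Tor_i^A$ is bijective for $i\ge4$ and injective for $i=3$. Its cokernel $K$ for $i=3$ fits into the exact sequence
$$
0\to K\to H_3\to\Tor_2^B\to\Tor_2^A\to H_2\to\Tor_1^{A_0}\to\Tor_1^A\to0.
$$
If $I$ is generated by $r$ elements, then this sequence and \eqref{defi} give
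$$0\le\dim K\le\omega-|G|-m+r.$$
Both assertions now follow from condition 3.
\end{proof}

A {\it code} is a reduced family of words without overlaps. Codes are combinatorially free sets in the sense of Anick \cite{An1}, and the next statement is a form of the familiar fact that substituting such a set preserves homology.

\begin{coro}\label{code}
Let $(\hat y)_{y\in Y}$ be a code in the alphabet $X$ with $\deg\hat y=N\deg y$, and let $\hat\rho_i$ be the image of $\rho_i$ under $y\mapsto\hat y$. Then this substitution is a tight embedding of $B$ in $\kk\langle X\rangle/(\hat\rho_1,\dots,\hat\rho_m)$, and the latter presentation is minimal. For large $N$, such a code exists in an alphabet of two letters of degree one.
\end{coro}
\begin{proof}
Multiply the degrees in $B$ by $N$ and apply Lemma \ref{crit} to $G=\{\hat y-y\}_{y\in Y}$, with $\omega=0$. For the last assertion, send the $j$-th letter of $Y$ to the word $a^2b^jab^{m_j}$, where $m_j\ge1$ is chosen to give the required degree. These words end with $b$, contain $a^2$ only at the beginning, and none is a prefix of another. So they form a code.
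\end{proof}

\subsection{General ideas}

One of our two relations will be a word $W$. Suppose that $J$, $c_i$ and $d_i$ are words such that $c_iJ$ contains $W$ for every $i$, while $c_id_j$ contains $W$ exactly when $i\ne j$. Then for $g=J+\sum_jd_jh_j$ we have
$$c_ig\equiv c_id_ih_i\pmod{(W)}.$$
So the relations $W$ and $g$ imply arbitrarily many relations $c_id_ih_i$, where the polynomials $h_i$ are at our disposal. The summand $J$ serves as the leading word of $g$. It ensures that every overlap produces one of these consequences, which is the equality required in Lemma \ref{crit}.

The relations obtained in this way are special: they have different left factors, and the differences between their degrees are prescribed. Two preliminary tight embeddings bring an arbitrary presentation to this form.

\section{Two relations}

We first pass to a quadratic algebra, then separate the left factors of its relations, and finally merge the relations.

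\subsection{Reduction to quadratic algebras}

\begin{prop}\label{quad}
Every finitely presented algebra has a tight embedding in a quadratic algebra.
\end{prop}
\begin{proof}
By Corollary \ref{code}, we may start with a minimal presentation $B=\kk\langle Y\rangle/(\rho_1,\dots,\rho_m)$ whose generators have degree one. Put $s_i=\deg\rho_i$. Let $X$ consist of the following letters of degree one: $h$, $e$, a letter $[w]$ for each word $w$ in $Y$ with $2\le|w|<\max s_i$, and letters $z_{ij}$ for $1\le i\le m$, $1\le j\le s_i-2$. Set also $[y]=y$ for $y\in Y$, and $z_{i0}=0$.

For $1\le j<s_i$, let $\rho_i^{(j)}$ be obtained from $\rho_i$ by replacing the prefix $w$ of length $j$ of each monomial by $[w]$. Put
$$g_{ij}=z_{ij}e^{s_i-1-j}+\rho_i^{(j+1)}\qquad(0\le j\le s_i-2).$$
Then $g_{i0}=\rho_i$, and $g_{i,s_i-2}$ is quadratic. Let $G'$ consist of the polynomials
$$h[wy]-[w]y\quad([wy]\in X,\ y\in Y),\qquad hz_{ij}-z_{i,j-1}e\quad(j\ge1),$$
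and let $G=G'\cup\{g_{ij}\mid j\ge1\}$. Give $h$ and the letters $z_{ij}$ weight one. The leading words are $h[wy]$, $hz_{ij}$ and $z_{ij}e^{s_i-1-j}$.

The only overlaps are those of $hz_{ij}$ with $z_{ij}e^{s_i-1-j}$, so $\omega=|G|-|G'|$. Up to sign, the corresponding S-polynomial is
$$z_{i,j-1}e^{s_i-j}+h\rho_i^{(j+1)},$$
and it reduces by $G'$ to $g_{i,j-1}$. This verifies conditions 1 and 2 of Lemma \ref{crit}. It also shows that $(G,\rho_1,\dots,\rho_m)$ is generated by $G'$ and the $m$ polynomials $g_{i,s_i-2}$. These are $|G|+m-\omega$ quadratic polynomials, so the lemma applies.
\end{proof}

\subsection{Relations with different left factors}\label{sep_sec}

Let $B=\kk\langle Y\rangle/(\rho_1,\dots,\rho_m)$ be a minimal presentation of a quadratic algebra. Let $X$ consist of the letters
$$U_0,\dots,U_{m+1},\quad V_1,\dots,V_{m+1},\quad E,\ F,\quad E_i,\ F_i\ (1\le i\le m),\quad \bar y\ (y\in Y).$$
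Put $\alpha=U_0\cdots U_m$, $\beta=V_1\cdots V_{m+1}$ and $\hat y=\alpha\bar y\beta$. The image of $\rho_i$ under $y\mapsto\hat y$ has the form $\alpha\bar\rho_i\beta$ for a polynomial $\bar\rho_i$. We define $C=\kk\langle X\rangle/(r_0,\dots,r_{m+1})$ by
\begin{gather*}
r_0=\alpha E,\qquad r_{m+1}=U_{m+1}F\beta,\\
r_i=U_i\cdots U_m\big(EE_i+(F_iU_{m+1}F+\bar\rho_i)V_1\cdots V_i\big)\qquad(1\le i\le m).
\end{gather*}
Note that $r_i$ has the left factor $U_i$ for every $0\le i\le m+1$.

\begin{prop}\label{sep}
Let $M,n_0,\dots,n_{m+1}$ be integers with $0\le n_i<M$. For large $N$, put $D=2N-(m+2)M-n_m$. Then the letters of $X$ can be given positive degrees so that $\deg U_i=M$ and $\deg r_i=D+n_i$ for all $i$, and $y\mapsto\hat y$ is a tight embedding $B\to C$ of scale $N$. The presentation of $C$ is minimal.
\end{prop}
\begin{proof}
Set $\deg U_i=M$ for all $i$, $\deg V_{m+1}=2M$ and, for $1\le i\le m$,
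\begin{gather*}
\deg V_i=M+n_i-n_{i-1},\qquad \deg E_i=iM+n_i-n_0,\\
\deg F_i=M+n_m-n_{m+1}.
\end{gather*}
The conditions $\deg r_0=D+n_0$, $\deg r_{m+1}=D+n_{m+1}$ and $\deg\hat y=N$ determine the degrees of $E$, $F$ and $\bar y$, which are positive for large $N$. For $1\le i\le m$ we have
$$\deg(U_0\cdots U_{i-1})+\deg(V_{i+1}\cdots V_{m+1})=2N-D-n_i,$$
and all three parts of $r_i$ have degree $D+n_i$.

Give the letters of $Y$ degree $N$. Let $G$ consist of the polynomials $\hat y-y$, the relations $r_0,\dots,r_{m+1}$, and
$$r_i'=\alpha(F_iU_{m+1}F+\bar\rho_i)V_1\cdots V_i\qquad(1\le i\le m).$$
Give each $E_i$ weight two and $F$ weight one. The leading words are
\begin{equation}\label{lead}
\alpha\bar y\beta,\quad \alpha E,\quad U_i\cdots U_mEE_i,\quad U_{m+1}F\beta,\quad \alpha F_iU_{m+1}FV_1\cdots V_i.
\end{equation}
They form a reduced family. The letters $V_{m+1}$ and $E_i$ occur only at the ends of these words. So the left member of an overlap is the leading word of $r_0$ or of some $r_i'$. The first of these overlaps the leading word of each of $r_1,\dots,r_m$ once and overlaps nothing else. The only proper suffix of the leading word of $r_i'$ that is a prefix of a word in \eqref{lead} is $U_{m+1}FV_1\cdots V_i$, which gives one overlap with $r_{m+1}$. Thus $\omega=2m$, and the S-polynomials are
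$$
r_0E_i-U_0\cdots U_{i-1}r_i=-r_i',\qquad
r_i'V_{i+1}\cdots V_{m+1}-\alpha F_ir_{m+1}=\alpha\bar\rho_i\beta.
$$
They reduce by $G$ to $0$ and to $\rho_i$ respectively. The same identities show that $(G,\rho_1,\dots,\rho_m)$ is generated by the polynomials $\hat y-y$ and $r_0,\dots,r_{m+1}$. Their number is $|Y|+m+2=|G|+m-\omega$. Apply Lemma \ref{crit} and eliminate the letters of $Y$.
\end{proof}

\subsection{The monomial relation}

\begin{lemma}\label{words}
For every $l\ge1$ there are nonempty words $W$, $J$, $c_1,\dots,c_l$, $d_1,\dots,d_l$ with $|J|<|W|$ such that
\begin{enumerate}
\item $c_id_j$ contains $W$ if and only if $i\ne j$;
\item $W$ does not overlap itself, and no nonempty suffix of $W$ is a prefix of a word $c_id_i$;
\item $W=co$ for some nonempty prefix $o$ of $J$ if and only if $c\in\{c_1,\dots,c_l\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $l=1$, take $W=ab$, $J=b$ and $c_1=d_1=a$. Suppose that the words have been constructed for $l$, and let $a,b$ now be two new letters. For a nonempty word $w$ in the old letters, let $w^*$ be obtained by inserting $baba$ between every two consecutive letters. Define
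\begin{gather*}
W'=aW^*b,\qquad J'=baJ^*b,\qquad c_i'=ac_i^*ba,\quad d_i'=bad_i^*b\quad(i\le l),\\
c_{l+1}'=aW^*,\qquad d_{l+1}'=W^*b.
\end{gather*}
Then $|J'|=5|J|-1<5|W|-2=|W'|$.

For $i,j\le l$, the word $c_i'd_j'=a(c_id_j)^*b$ contains $W'$ if and only if $c_id_j$ contains $W$. The word $c_{l+1}'d_j'$ begins with $W'$, and $c_i'd_{l+1}'$ ends with $W'$. The word $c_{l+1}'d_{l+1}'=aW^*W^*b$ has two adjacent old letters in the middle, whereas $W'$ has no adjacent old letters. Both halves are shorter than $W'$, so this word does not contain $W'$. This proves item 1.

A nonempty suffix of $W'$ that is a prefix of $aw^*b$ has the form $ao^*b$, where $o$ is a nonempty suffix of $W$ and a prefix of $w$. Taking $w=W$ and $w=c_id_i$, we get item 2 for $W'$ and for $i\le l$. A nonempty suffix of $W'$ that is a prefix of $aW^*W^*b$ would be a prefix of $aW^*$, and so would give an overlap of $W'$ with itself. This proves item 2.

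Finally, the nonempty suffixes of $W'$ that are prefixes of $J'$ are $b$ and the words $bao^*b$, where $o$ is a nonempty suffix of $W$ and a prefix of $J$. The complementary prefixes of $W'$ are $c_{l+1}'$ and $c_1',\dots,c_l'$. This proves item 3.
\end{proof}

\begin{theorem}\label{main}
Every finitely presented algebra $B$ has a tight embedding in an algebra $\Lambda=\kk\langle x,y\rangle/(f_1,f_2)$, where $\deg x=\deg y=1$, $f_1$ is a word, and the presentation is minimal.
\end{theorem}
\begin{proof}
By Proposition \ref{quad}, we may assume that $B$ is quadratic, with $m$ linearly independent relations. Take the words of Lemma \ref{words} for $l=m+2$, give their letters degree one, and choose $M>\max|c_id_i|$. Apply Proposition \ref{sep} with $n_{i-1}=|c_i|$. After renaming, it gives a tight embedding of $B$ in an algebra with a minimal presentation
$$C=\kk\langle Y\rangle/(U_1h_1,\dots,U_lh_l).$$
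Here $U_1,\dots,U_l\in Y$ are distinct letters of degree $M$, $\deg(U_ih_i)=D+|c_i|$, and we may assume that $D>|J|$.

Let $X$ consist of the letters used in Lemma \ref{words} and new letters $e_0,\dots,e_l$, with $\deg(Je_0)=D$ and $\deg(c_id_ie_i)=M$. The polynomial
$$g=Je_0+\sum_{j=1}^ld_je_jh_j$$
is homogeneous of degree $D$. Put $G=\{W,g\}\cup\{c_id_ie_i-U_i\}_{1\le i\le l}$ and give $e_0$ weight one. The leading words $W$, $Je_0$ and $c_id_ie_i$ form a reduced family. The letters $e_i$ occur only at their ends, so the left member of every overlap is $W$. By items 2 and 3 of Lemma \ref{words}, the right member is $Je_0$, and the overlaps correspond to $c_1,\dots,c_l$. These words are distinct by item 1, so $\omega=l$.

The $i$-th S-polynomial is $-\sum_jc_id_je_jh_j$. By item 1 of Lemma \ref{words}, it reduces to $-c_id_ie_ih_i$, and then to $-U_ih_i$. In particular, $G$ alone generates the ideal $(G,U_1h_1,\dots,U_lh_l)$. By Lemma \ref{crit}, the map $C\to\kk\langle X\cup Y\rangle/(G)$ is a tight embedding. Eliminating the generators $U_i$, we obtain a minimal presentation with two relations, one of which is $W$. Corollary \ref{code} reduces the number of generators to two.
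\end{proof}

\begin{rema}\label{effective}
A minimal presentation is found by linear algebra in finitely many degrees, so the construction of $\Lambda$ is effective over $\mathbb Q$. If $B$ is quadratic, then the degrees of $f_1$ and $f_2$ can be chosen to depend only on the numbers of generators and relations of $B$.
\end{rema}

\section{Relations of the same degree}

In this section the field $\kk$ is infinite.

\subsection{Hilbert series of $s$-homogeneous algebras with two relations}

In the previous construction $W$ is shorter than $g$. To get relations of the same degree, we separate the summands of the second relation by the eigenvalues of an automorphism. Deriving many relations from one by conjugation is a familiar device in group theory; see, for example, \cite{Bau}.

\begin{theorem}\label{equal}
For every finitely presented algebra $B$ there are integers $l,n,N$ and an $(n+1)$-homogeneous algebra $\Lambda$ with two generators and two relations such that
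\begin{multline}\label{formula}
\HH_\Lambda(t)=\frac1{1-t}+\frac{t(1-t^n)^2}{(1-t)^2}\Bigg(\sum_{j=1}^{l-1}\frac{t^{(j-1)n}}{\varepsilon(t)+jt^n}\\
+\frac{t^{(l-1)n}}{(1-t^n)\big(\varepsilon(t)+lt^n+\chi_B(t^N)\big)}\Bigg),
\end{multline}
where $\varepsilon(t)=1-t-\dots-t^n$. In particular, $\HH_\Lambda(t)$ is obtained from $\HH_B(t^N)$ by an invertible fractional linear transformation over $\mathbb Q(t)$.
\end{theorem}
\begin{proof}
By Proposition \ref{quad}, we may assume that $B$ is quadratic. Let $C=\kk\langle X\rangle/(r_0,\dots,r_{l-1})$ be the algebra of Subsection \ref{sep_sec}, where $l=m+2$. Proposition \ref{sep} provides two positive gradings on this presentation. For the first, denoted by $\deg$, take all $n_i=0$. Then all relations have the same degree $D$, and we may assume that all letters have degree less than $D$. For the second, denoted by $\deg'$, take $n_i=i$. Then $\deg'r_i=D'+i$ for some $D'$.

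Let $n=\kappa D$ for a large integer $\kappa$, and let $P=\kk\langle p_0,\dots,p_{n-1}\rangle$ with $\deg p_i=i+1$. To the $j$-th letter $z$ of $X$, where $j\ge1$, assign the word
$$\hat z=p_0\,p_j\,p_1^{\,3\deg'z-3}\,p_{m_j},$$
where $m_j$ is determined by $\deg\hat z=\kappa\deg z$. For large $\kappa$ we have $j<n$ and $1\le m_j<n$. These words form a code, since $p_0$ occurs only at their beginnings and their second letters differ. The polynomial $\hat r_i$ has degree $n$, and all its monomials have length $3(D'+i)$. Put $\Phi=\sum_i\hat r_i$, and choose $q\in\kk^*$ such that the elements $\theta_i=q^{3(D'+i)}$, $0\le i<l$, are distinct. Substitute $p_i=yx^i$, where $\deg x=\deg y=1$, and define
$$R=\kk\langle x,y\rangle/(x^ny-qyx^n),\qquad \Lambda=R/(\Phi y).$$
The two relations of $\Lambda$ are linearly independent and have degree $n+1$.

The words not containing $x^ny$ form a basis of $R$. In particular, $P$ is a subalgebra of $R$. The element $u=x^n$ satisfies $up=\sigma(p)u$ for $p\in P$, where $\sigma$ is the automorphism $p_i\mapsto qp_i$. So $S=\bigoplus_{j\ge0}Pu^j$ is a subalgebra too. The same basis shows that
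$$R=\kk[x]\oplus\bigoplus_{0\le a,b<n}x^aSyx^b,$$
and that each map $S\to x^aSyx^b$ is bijective. Since $R=\sum_{a<n}x^aS$ and $yR=\sum_{b<n}Syx^b$, the ideal $R\Phi yR$ is the sum of the spaces $x^a(S\Phi S)yx^b$. Moreover,
$$S\Phi S=\bigoplus_{j\ge1}I_ju^{j-1},\qquad\text{where }I_j=(\Phi,\sigma\Phi,\dots,\sigma^{j-1}\Phi)\subset P.$$
Consequently
\begin{equation}\label{layers}
\HH_\Lambda(t)=\frac1{1-t}+\frac{t(1-t^n)^2}{(1-t)^2}\sum_{j\ge1}t^{(j-1)n}\HH_{P/I_j}(t).
\end{equation}

Let $K_j$ be the span of the polynomials $\sum_i\theta_i^ar_i$ with $0\le a<j$, and let $C_j=\kk\langle X\rangle/(K_j)$. The image of $K_j$ under our code generates $I_j$. So $C_j\to P/I_j$ is a tight embedding by Corollary \ref{code}. By the Vandermonde determinant, $\dim K_j=\min(j,l)$. For $j\ge l$ we therefore have $C_j=C$, and \eqref{euler} gives
$$\HH_{P/I_j}(t)^{-1}=\varepsilon(t)+lt^n+\chi_B(t^N),$$
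where $N$ is the scale of the composite embedding of $B$.

Now let $j<l$. In the coordinates given by $r_0,\dots,r_{l-1}$, the space $K_j$ projects isomorphically onto any $j$ coordinates. Use the order from the proof of Proposition \ref{sep}. Then $K_j$ has a basis whose leading words are the $j$ greatest among the leading words of $r_0,\dots,r_{l-1}$. The word $r_0$ is not among them, since it is the only one of weight zero. The remaining leading words have no overlaps, as we saw after \eqref{lead}. Lemma \ref{compare} with $G_0=\varnothing$ gives $\chi_{C_j}=0$, and hence $\HH_{P/I_j}(t)^{-1}=\varepsilon(t)+jt^n$.

Substitution in \eqref{layers} proves \eqref{formula}. The last assertion follows because $\chi_B-\HH_B^{-1}$ is a polynomial.
\end{proof}

\subsection{Unbounded finite global dimension}

As in the examples of \cite{An3,FL}, we use consequences of the relations whose leading coefficients vanish at exponents determined by parameters. We arrange for what remains of these consequences to be words whose overlaps follow a directed graph.

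Let $(\alpha_i)_{i\ge0}$ and $(\beta_j)_{j\ge0}$ be sequences in $\kk^*$, each of which is a forward orbit of an element of ${\rm PGL}_2(\kk)$. There are invertible linear operators $P$ on $\kk u_1\oplus\kk u_2$ and $Q$ on $\kk v_1\oplus\kk v_2$ such that
$$P(u_1-\alpha_iu_2)\in\kk^*(u_1-\alpha_{i+1}u_2),\qquad Q(v_1-\beta_jv_2)\in\kk^*(v_1-\beta_{j+1}v_2)$$
for all $i,j$. Let $A$ be the quadratic algebra with the nine generators $a$, $b$, $x$, $y$, $z$, $u_1$, $u_2$, $v_1$, $v_2$ and the seven relations
\begin{gather}
u_\nu y-xP(u_\nu),\qquad zv_\nu-Q(v_\nu)x\qquad(\nu=1,2),\label{transport}\\
a(u_1-\alpha_0u_2),\qquad(v_1-\beta_0v_2)b,\qquad f=u_1v_1-u_2v_2+ba.\notag
\end{gather}
Let $\Gamma$ be the directed graph on the nonnegative integers with an arrow $i\to j$ whenever $\alpha_i\beta_j=1$. Denote by $d(\Gamma)$ the supremum of the numbers $d$ for which there is a walk $i_1\to\cdots\to i_d$ in $\Gamma$.

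\begin{lemma}\label{graph}
If $d(\Gamma)\ge5$, then $\gd A=d(\Gamma)$.
\end{lemma}
\begin{proof}
For $i,j\ge0$ put
\begin{gather*}
\lambda_i=ax^i(u_1-\alpha_iu_2),\qquad \mu_j=(v_1-\beta_jv_2)x^jb,\\
f_i'=ax^i(\alpha_iu_2v_1-u_2v_2+ba),\qquad f_j''=(\beta_ju_1v_2-u_2v_2+ba)x^jb,\\
f_{ij}=ax^i\big((\alpha_i\beta_j-1)u_2v_2+ba\big)x^jb.
\end{gather*}
The relations \eqref{transport} reduce $\lambda_iy$ and $z\mu_j$ to nonzero multiples of $\lambda_{i+1}$ and $\mu_{j+1}$. We also have
\begin{equation}\label{ident}
\begin{gathered}
ax^if-\lambda_iv_1=f_i',\qquad fx^jb-u_1\mu_j=f_j'',\\
f_i'x^jb-\alpha_iax^iu_2\mu_j=f_{ij}=ax^if_j''-\beta_j\lambda_iv_2x^jb.
\end{gathered}
\end{equation}
So all these polynomials vanish in $A$. Let $G_0$ consist of the words $f_{ij}=ax^ibax^jb$ for the arrows $i\to j$ of $\Gamma$. Let $G$ consist of the relations \eqref{transport}, of $f$, of all $\lambda_i$, $\mu_j$, $f_i'$, $f_j''$, and of the remaining $f_{ij}$.

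Give $y$, $z$, $u_\nu$, $v_\nu$ weight one, and let $u_1>u_2$ and $v_1>v_2$. The leading words of $G$ are
$$
u_\nu y,\quad zv_\nu,\quad u_1v_1,\quad ax^iu_1,\quad v_1x^jb,\quad ax^iu_2v_1,\quad u_1v_2x^jb,
$$
and $ax^iu_2v_2x^jb$ for $\alpha_i\beta_j\ne1$. Together with $G_0$ they form a reduced family, and they have no overlaps with $G_0$ in either order. Among themselves they overlap only in the single letter $u_1$ or $v_1$, in the following ways:
\begin{itemize}
\item the left member is $ax^iu_1$, and the right one is $u_1y$, $u_1v_1$ or $u_1v_2x^jb$;
\item the right member is $v_1x^jb$, and the left one is $zv_1$, $u_1v_1$ or $ax^iu_2v_1$.
\end{itemize}
These six kinds of overlaps are resolved by the two reductions above and the four identities \eqref{ident}. The S-polynomials of $G_0$ are zero. Thus $G_0$ and $G_0\cup G$ are Gr\"obner bases.

A sequence of leading words of $G$ in which each overlaps the next has at most three terms, the longest being $ax^iu_1$, $u_1v_1$, $v_1x^jb$. So these words have no $d$-chains with $d\ge5$. By Lemma \ref{compare}, for $d\ge5$ the space $\Tor_d^A$ is the same as for the monomial algebra defined by $G_0$. The $d$-chains of $G_0$ are exactly the words $(ax^{i_1}b)\cdots(ax^{i_d}b)$ for walks $i_1\to\cdots\to i_d$ in $\Gamma$.
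\end{proof}

\begin{theorem}\label{unb}
For every $s\ge2$, there are $s$-homogeneous algebras with ten generators and seven relations whose global dimensions are finite and arbitrarily large.
\end{theorem}
\begin{proof}
We first show that $d(\Gamma)$ can be finite and arbitrarily large.

Suppose that $\kk^*$ has an element $\zeta$ of infinite order. Take $n=2^m$, $\alpha_i=\zeta^{2i-n}$ and $\beta_j=\zeta^j$. There is an arrow $i\to j$ exactly when $2i+j=n$, that is, when $3j-n=-2(3i-n)$. Any endpoint $i$ of an arrow satisfies $1\le|3i-n|\le2n$. Hence $d(\Gamma)\le m+2$. Starting at the integer $i$ with $|3i-n|=1$, we can make $m$ steps without reaching a negative integer. Hence $d(\Gamma)\ge m+1$.

Otherwise $\kk$ is an infinite algebraic extension of a finite field, and it contains arbitrarily large finite subfields $\mathbb F$. Let $\zeta$ generate $\mathbb F^*$. Choose $\phi\in{\rm PGL}_2(\mathbb F)$ that permutes $\mathbb P^1(\mathbb F)$ in one cycle. Multiplication by a generator of the multiplicative group of the quadratic extension of $\mathbb F$ gives such an element. Choose also $\theta\in{\rm PGL}_2(\kk)$ whose zero and pole lie outside $\mathbb P^1(\mathbb F)$. Put
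$$\alpha_i=\theta\big(\phi(\zeta^i)\big),\qquad\beta_j=1/\theta(\zeta^j).$$
These sequences lie in $\kk^*$ and are orbits of conjugates of multiplication by $\zeta$. There is an arrow $i\to j$ exactly when $\phi(\zeta^i)=\zeta^j$. Removing $0$ and $\infty$ cuts the cycle of $\phi$ into at most two paths. Therefore
$$(|\mathbb F|-1)/2\le d(\Gamma)\le|\mathbb F|-1.$$

Finally, add a generator $w$ of degree one and insert $w^{s-2}$ between the two letters of every monomial in the relations of $A$. Make the same insertion between all consecutive letters in the proof of Lemma \ref{graph}. The leading words still begin and end with old letters. Their overlaps, the reductions and the chains therefore correspond bijectively to the previous ones. So the resulting $s$-homogeneous algebra has global dimension $d(\Gamma)$ whenever $d(\Gamma)\ge5$.
\end{proof}

\begin{rema}
The field has to be infinite in Theorem \ref{unb}, since otherwise there are only finitely many presentations of the given size. For $s$-Koszul algebras over a fixed field, a bound does follow from known results. If such an algebra has $r$ relations, then the even part of its Ext-algebra is a Koszul algebra with $r$ generators \cite{GMMZ}. These Koszul algebras have only finitely many Hilbert series \cite{PP,Pi}. So the global dimension, if finite, is bounded in terms of $r$.
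\end{rema}

\section{Main results, consequences and open problems}

We now put the theorems together and compare them with the case of one relation.

\subsection{The main results}\label{summary}

Theorems \ref{main}, \ref{equal} and \ref{unb} give the following.

\begin{enumerate}
\item Over any field, every finitely presented algebra $B$ embeds in an algebra $\Lambda=\kk\langle x,y\rangle/(f_1,f_2)$, with degrees multiplied by some $N$, so that $\Tor_i^B\cong\Tor_i^\Lambda$ for all $i\ge3$. In particular,
\begin{gather*}
\gd\Lambda=\max(2,\gd B),\\
\HH_\Lambda(t)^{-1}=1-2t+t^{\deg f_1}+t^{\deg f_2}+\chi_B(t^N).
\end{gather*}
\item Over an infinite field, for every finitely presented $B$ there is an algebra $\Lambda$ with two generators of degree one and two relations of the same degree such that, for some $N$,
$$\mathbb Q\big(t,\HH_\Lambda(t)\big)=\mathbb Q\big(t,\HH_B(t^N)\big).$$
\item Over an infinite field, the finite global dimensions of $s$-homogeneous algebras are not bounded by any function of $s$ and the numbers of generators and relations.
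\end{enumerate}

\subsection{Consequences and problems}

Write $\mathcal P_B(z,t)=\sum_iz^i\HH_{\Tor_i^B}(t)$ for the Poincar\'e series of $B$.

\begin{coro}
Consider the algebras $\Lambda=\kk\langle x,y\rangle/(f_1,f_2)$ with generators of degree one.
\begin{enumerate}
\item Every $d\in\{2,3,\dots,\infty\}$ is the global dimension of such an algebra.
\item For every finitely presented $B$ there are $\Lambda$ and $N$ such that the difference $\mathcal P_\Lambda(z,t)-\mathcal P_B(z,t^N)$ is a polynomial.
\item If $\kk$ is infinite, then there is a fixed pair of degrees of $f_1$ and $f_2$ for which the finite values of $\gd\Lambda$ are unbounded.
\end{enumerate}
\end{coro}
\begin{proof}
For item 1, apply Theorem \ref{main} to a polynomial ring in $d$ variables or to $\kk[z]/(z^2)$. Item 2 follows directly from the same theorem. For item 3, apply it to the quadratic algebras of Theorem \ref{unb} and use Remark \ref{effective}.
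\end{proof}

Anick \cite{An3} proved that no algorithm decides whether a finitely presented graded algebra over $\mathbb Q$ has global dimension at most two. This property is equivalent to the equality $\chi_B=0$, and also to the minimal relations being a strongly free set \cite{An1}. Strongly free sets are the noncommutative analogue of regular sequences.

\begin{coro}
Let $\kk=\mathbb Q$.
\begin{enumerate}
\item No algorithm decides whether two homogeneous polynomials in two noncommuting variables form a strongly free set.
\item No algorithm decides whether an algebra with two generators of degree one and two relations of the same degree has a given rational function as its Hilbert series.
\end{enumerate}
\end{coro}
\begin{proof}
In Theorem \ref{main} we have $\gd\Lambda=2$ if and only if $\gd B\le2$. In Theorem \ref{equal} the series $\HH_\Lambda$ equals the rational function obtained by deleting $\chi_B(t^N)$ from \eqref{formula} if and only if $\chi_B=0$. Both constructions are effective, with $q=2$ in the second.
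\end{proof}

For two relations of the same degree we have proved universality only for Hilbert series. In particular, we have not settled \cite[Problem 4]{MV}, which asks for a criterion of $s$-Koszulity. A positive answer to the next question over $\mathbb Q$, with an effective construction, would show that no algorithmic criterion exists.

\begin{Ques}
Can the two relations in Theorem \ref{main} be chosen to have the same degree?
\end{Ques}

By \cite{Dic} and Theorem \ref{unb}, the number in the last question lies between two and seven.

\begin{Ques}
Over an infinite field, what is the least $r$ such that the finite global dimensions of $s$-homogeneous algebras with $r$ relations, with $s$ allowed to vary, are unbounded?
\end{Ques}

\end{document}
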